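\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Brownian loops and the central charge on surfaces of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
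\maketitle

\begin{abstract}
We determine exactly which conformal metrics $e^{2\sigma}g_0$ on a closed surface admit the Brownian loop expansion of Ang, Park, Pfeffer and Sheffield. For any measurable $\sigma$ with finite area, the renormalized loop mass has a finite limit if and only if $\sigma\in H^1$, and the limit is then given by Polyakov's formula. The expansion was previously known for Lipschitz $\sigma$. We also prove a version with boundary, and show that there Lipschitz continuity alone does not suffice.

We then take any finite-dimensional projection of the Gaussian free field on a closed surface of any genus. Weighting the resulting random surface by the partition function of a loop soup of intensity $\cc'$ changes its matter central charge from $\cc$ to $\cc+\cc'$. The convergence is in total variation and holds in the full range $\cc+\cc'<25$.
\end{abstract}

\tableofcontents

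\section{Introduction}

In Polyakov's description, a Liouville quantum gravity (LQG) surface of matter central charge $\cc$ is a uniformly random surface weighted by $(\det\Delta)^{-\cc/2}$. Ang, Park, Pfeffer and Sheffield \cite{APPS} proved two theorems that give this description a probabilistic meaning. On a smooth surface, $-\log\det\Delta$ is the constant term in the mass of Brownian loops above a small size cutoff \cite[Theorem 1.3]{APPS}. For a certain regularized LQG sphere, weighting by $(\det\Delta)^{-\cc'/2}$ adds $\cc'$ to the central charge \cite[Theorem 1.2]{APPS}. The surfaces in the second theorem are not smooth, so their determinant is defined by Polyakov's formula and the first theorem does not apply to them.

Park, Pfeffer and Sheffield \cite{PPS} later extended the loop expansion on closed surfaces to Lipschitz conformal factors. Their estimate is uniform over families that have bounded Lipschitz constants and are precompact in $W^{1,1}$, and it yields vague convergence of loop-weighted laws on such families. They asked whether finite Dirichlet energy is enough, and what happens when there is a boundary \cite[Sections 1.1 and 6]{PPS}. Finite energy is the natural condition, since it describes both the domain of Polyakov's formula and the Cameron--Martin space of the Gaussian free field (GFF). We show that it is sufficient and also necessary.

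Let $(M,g_0)$ be a smooth, compact, connected surface with Euler characteristic $\chi$, Gauss curvature $K_0$ and boundary geodesic curvature $k_0$. Integrals and gradients on $M$ refer to $g_0$. Let $\mu$ be the Brownian loop measure. For a measurable $\sigma:M\to\R$, let $T_\sigma$ be one quarter of the quadratic variation of a loop in the metric $e^{2\sigma}g_0$ (see Section~\ref{sec-def}), and put
\[
\Vol_\sigma=\int_M e^{2\sigma},\qquad N_\sigma(\delta,C)=\mu(\delta<T_\sigma\le C).
\]
For $\sigma\in H^1(M)$, put
\[
S(\sigma)=\frac1{12\pi}\int_M|\nabla\sigma|^2+\frac1{6\pi}\int_MK_0\sigma+\frac1{6\pi}\int_{\partial M}k_0\sigma .
\]
When $M$ is closed, we define the \emph{renormalized loop mass} and the \emph{Polyakov functional} by
\begin{align*}
R_\sigma(\delta,C)&=N_\sigma(\delta,C)-\frac{\Vol_\sigma}{4\pi}\Big(\frac1\delta-\frac1C\Big)+\frac\chi6(\log\delta+\gamma)-\log C-\gamma,\\
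\mathcal P(\sigma)&=S(\sigma)-\log\frac{\Vol_\sigma}{\Vol_0}-\log{\det}'_\zeta\Delta_{g_0},
\end{align*}
where $\gamma$ is Euler's constant. For smooth $\sigma$, Polyakov's formula \cite{Pol,OPS} says that $\mathcal P(\sigma)=-\log\det'_\zeta\Delta_{e^{2\sigma}g_0}$.

\begin{theorem}\label{thm-main}
Let $M$ be closed, and let $\sigma:M\to\R$ be measurable with $\Vol_\sigma<\infty$. As $\delta\to0$ and $C\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $\sigma\in H^1(M)$, then $R_\sigma(\delta,C)\to\mathcal P(\sigma)$. The convergence is uniform on compact subsets of $H^1(M)$.
\item[(b)] If $\sigma\notin H^1(M)$, then $\limsup R_\sigma(\delta,C)=+\infty$.
\end{enumerate}
\end{theorem}

A conformal factor in part (a) may be unbounded above and below on every open set. Part (b) is similar in spirit to results of Smith and Zworski \cite{SZ} and Smith \cite{Smi}, who detect the Sobolev regularity of a bounded Schr\"odinger potential from its heat trace.

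We turn to random surfaces. Let $M$ be closed, and let $V\ne\{0\}$ be a finite-dimensional subspace of $H^1(M)$ that contains no nonzero constant. For $\cc<25$, let $\nu_\cc$ be the Gaussian law on $V$ with density proportional to
\[
\exp\Big(-\frac{25-\cc}{24\pi}\int_M|\nabla\phi|^2\Big).
\]
This is the law of the projection of $h/Q$ onto $V$, where $h$ is a GFF and $\cc=25-6Q^2$. Fix $\kappa_0\in\R$. To each $\phi\in V$ we attach the conformal factor $\sigma_\phi=\phi+b(\phi)$, where the constant $b(\phi)$ is determined by
\begin{equation}\label{eq-norm}
\log\Vol_{\sigma_\phi}-\frac1{6\pi}\int_MK_0\sigma_\phi=\kappa_0 .
\end{equation}
On the sphere this is the normalization of \cite[Section 6.3]{APPS}. A loop soup of intensity $\cc'$ is a Poisson process with intensity $\frac{\cc'}2\mu$. Its truncated, area-adjusted partition function is
\[
\mathcal Z_{\delta,C}(\phi)=\exp\Big(\frac{\cc'}2\Big[N_{\sigma_\phi}(\delta,C)-\frac{\Vol_{\sigma_\phi}}{4\pi}\Big(\frac1\delta-\frac1C\Big)\Big]\Big),
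\]
which makes sense for every real $\cc'$.

\begin{theorem}\label{thm-weight}
Let $\cc<25$. As $\delta\to0$ and $C\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $\cc+\cc'<25$ and $\Lambda\subset V$ is a Borel set of positive measure, then $\nu_\cc(\,\cdot\mid\Lambda)$ weighted by $\mathcal Z_{\delta,C}$ converges in total variation to $\nu_{\cc+\cc'}(\,\cdot\mid\Lambda)$.
\item[(b)] If $\cc+\cc'\ge25$, then $\int_\Lambda\mathcal Z_{\delta,C}\,d\nu_\cc\big/\int_V\mathcal Z_{\delta,C}\,d\nu_\cc\to0$ for every bounded Borel set $\Lambda$.
\end{enumerate}
\end{theorem}

Here the weight is the loop soup partition function itself, and the genus and the projection are arbitrary. The event $\Lambda$ may be unbounded. To allow this we prove a bound on the loop mass at large energy, with the sharp constant and uniformly in the cutoffs (Proposition~\ref{prop-large}). Remark~\ref{rem-models} treats the square subdivision model of \cite{APPS} and surfaces of unit area.

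Finally, suppose that $\partial M\ne\emptyset$. The Polyakov--Alvarez formula \cite{Alv} then contains $\int_{\partial M}\partial_n\sigma$, which is not defined on all of $H^1$. We write $\Delta=-\operatorname{div}\nabla$. If the distribution $\Delta\sigma$ on the interior of $M$ is an integrable function on a collar of $\partial M$, we define this flux by
\[
\Phi(\sigma)=-\int_M\Delta(\theta\sigma).
\]
Here $\theta$ is any smooth function supported in the collar and equal to $1$ near $\partial M$. Let $\Len_\sigma=\int_{\partial M}e^\sigma$.

\begin{theorem}\label{thm-bdy}
Suppose that $\partial M\neq\emptyset$, that $\sigma\in H^1(M)$, and that $\Delta\sigma$ is integrable near $\partial M$. Then, as $\delta\to0$,
\[
\mu(T_\sigma>\delta)=\frac{\Vol_\sigma}{4\pi\delta}-\frac{\Len_\sigma}{4\sqrt{\pi\delta}}-\frac\chi6(\log\delta+\gamma)+S(\sigma)+\frac{\Phi(\sigma)}{4\pi}-\log{\det}_\zeta\Delta_{g_0}+o(1).
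\]
On the other hand, there is a Lipschitz $\sigma$ on a flat cylinder for which $\mu(T_\sigma>\delta)$ minus the first three terms has no limit.
\end{theorem}

This applies to every domain bounded by a Weil--Petersson curve, that is, a curve of finite Loewner energy \cite{Wan}. Such a curve need not be $C^1$. (For domains with corners, see \cite{PW}.)

\begin{corollary}
Let $f$ map the unit disk $\mathbb D$ conformally onto a bounded Jordan domain $D$, with $f''/f'\in L^2(\mathbb D)$. The mass of loops in $D$ with quadratic variation greater than $4\delta$ is
\[
\frac{\mathrm{Area}(D)}{4\pi\delta}-\frac{\Len(\partial D)}{4\sqrt{\pi\delta}}-\frac{\log\delta+\gamma}6+\frac1{12\pi}\int_{\mathbb D}\Big|\frac{f''}{f'}\Big|^2+\frac{\log|f'(0)|}3-\log{\det}_\zeta\Delta_{\mathbb D}+o(1).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-bdy} on $\mathbb D$ to $\sigma=\log|f'|$. This function is harmonic, so its flux is zero and its boundary average is $\log|f'(0)|$.
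\end{proof}

Our proofs use several earlier ideas. From \cite{PPS} we take the parametrization of loops by center, size and shape, and the comparison of the true size of a loop with one computed from a single value of $\sigma$. The new step is the identity \eqref{eq-identity}. It writes the discrepancy between the two cutoffs as a second-order term plus a derivative in the size variable, up to an error on rare loops. All errors are then controlled by the Dirichlet energy, through the martingale decomposition of Lyons and Zheng \cite{LZ}. For the converse we apply Jensen's inequality along each loop, as in the path integral proofs of the Golden--Thompson and Cwikel--Lieb--Rozenblum inequalities \cite{Sim}. We finish with an argument in the style of Bourgain, Brezis and Mironescu \cite{BBM}.

\subsection*{Outline}

Section~\ref{sec-def} collects definitions and tools. Section~\ref{sec-plane} proves the main estimate in the plane. Section~\ref{sec-closed} transfers it to closed surfaces and proves Theorem~\ref{thm-main}(a). Sections~\ref{sec-converse}, \ref{sec-bdy} and~\ref{sec-weight} prove Theorems~\ref{thm-main}(b), \ref{thm-bdy} and~\ref{thm-weight}, respectively. Section~\ref{sec-open} lists what remains open.

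\section{Defining the loop mass on a rough surface}\label{sec-def}

Brownian motion has generator $-\Delta$ and is killed at $\partial M$. Let $p_t$ be its transition density and $\PP^z_t$ the law of its bridge from $z$ to $z$ of duration $t$. The loop measure is
\[
\mu=\int_0^\infty\frac{dt}t\int_M p_t(z,z)\,\PP_t^z\,dz=\int_0^\infty Z(t)\,\PP_t\,\frac{dt}t,\qquad Z(t)=\int_Mp_t(z,z)\,dz,
\]
where the second equality defines the probability measure $\PP_t$. We index a loop $\ell$ by the fraction $\tau\in\R/\mathbb Z$ of its duration, and write $\av{\cdot}$ for the average over $\tau$. The measure $\mu$ is invariant under shifts of $\tau$. We set
\[
T_\sigma=t\,\av{e^{2\sigma(\ell)}} .
\]
The restriction of $\mu$ to loops in an open set is conformally invariant up to rerooting and time change \cite{LW}, \cite[Section 3]{APPS}. Thus $T_\sigma$ may be computed in any conformal chart.

We use the following standard facts.
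\begin{itemize}
\item Let $M$ be closed. For $t\le1$, the kernel $p_t$ satisfies two-sided Gaussian bounds, and
\begin{equation}\label{eq-diag}
p_t(z,z)=\frac1{4\pi t}+\frac{K_0(z)}{12\pi}+O(t)
\end{equation}
uniformly in $z$ \cite{MS}. As $t\to\infty$, $p_t\to1/\Vol_0$ uniformly and exponentially fast. In particular, the density of $\ell_\tau$ under $\PP_t$ is bounded uniformly in $t>0$.
\item The Moser--Trudinger inequality \cite{Aub} gives $\log_+\Vol_\sigma\lesssim1+\|\sigma\|_{H^1}^2$. Consequently $\sigma\mapsto e^{\sigma}$ is continuous from $H^1(M)$ to $L^p(M)$ for every $p<\infty$.
\item We always use the precise representative of an $H^1$ function. It is quasi-continuous, and absolutely continuous on almost every line in each direction \cite[Sections 4.8--4.9]{EG}. By quasi-continuity, it is continuous along almost every Brownian path or loop.
\item The expansions in Theorems~\ref{thm-main}(a) and~\ref{thm-bdy} hold for $\sigma=0$ \cite[Theorem 1.3]{APPS}.
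\end{itemize}

The next lemma relates the loop mass to the spectrum without any regularity assumption.

\begin{lem}\label{lem-spec}
Let $M$ be closed, let $\rho=e^{2\sigma}\in L^1(M)$, and let $a\ge0$. Let $\mathcal H_a$ be the operator on $L^2(\rho\,dz)$ with quadratic form $\int(|\nabla\psi|^2+a\psi^2)\,dz$ on $H^1(M)\cap L^2(\rho\,dz)$. For $\kappa>0$,
\[
\int T_\sigma^2e^{-\kappa T_\sigma-at}\,d\mu=\tr(\mathcal H_a+\kappa)^{-2}\in(0,\infty].
\]
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Green function of $\Delta+a+\kappa\rho$. It is given by the Feynman--Kac formula, first for bounded potentials and then in general by monotone convergence. Expand $T_\sigma^2$ as an integral over two times and cut the loop at those times. The left side becomes $\iint \mathcal G(z,z')^2\rho(z)\rho(z')\,dz\,dz'$. Since $(\mathcal H_a+\kappa)^{-1}\psi=(\Delta+a+\kappa\rho)^{-1}(\rho\psi)$, this is the squared Hilbert--Schmidt norm of $(\mathcal H_a+\kappa)^{-1}$.
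\end{proof}

When these quantities are finite for $a=0$, uniqueness of Laplace transforms gives $N_\sigma(\delta,C)=\int_\delta^C\tr e^{-s\mathcal H_0}\,ds/s$. So Theorem~\ref{thm-main} is also a statement about the heat trace of the rough metric.

Now let $W$ be a planar Brownian motion, started from $z$ under $\PP_z$. For a function $h$ and a Borel set $U$, let $\osc(h,U,t)$ be the supremum of $|h(W_{s'})-h(W_s)|$ over intervals $(s,s')\subset[0,t]$ during which $W$ stays in $U$.

\begin{lem}\label{lem-LZ}
If $h$ is a constant plus an element of $H^1(\R^2)$, then, with universal constants,
\begin{align}
\int\E_z\big[\osc(h,U,t)^2\big]\,dz&\lesssim t\int_U|\nabla h|^2,\label{eq-LZ1}\\
\int\PP_z\big[\osc(h,U,t)\ge\tfrac13\big]\,dz&\lesssim t\int_U|\nabla h|^2\min(1,t|\nabla h|^2).\label{eq-LZ2}
\end{align}
\end{lem}

\begin{proof}
The measure $\int\PP_z\,dz$ is stationary and reversible. Let $\mathcal M_s=\int_0^s\nabla h(W)\cdot dW$, and let $\widehat{\mathcal M}$ be the same integral for the path reversed at time $t$. The Lyons--Zheng decomposition \cite{LZ}, \cite[Theorem 5.7.1]{FOT} states that
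\[
2\big(h(W_{s'})-h(W_s)\big)=(\mathcal M_{s'}-\mathcal M_s)-(\widehat{\mathcal M}_{t-s}-\widehat{\mathcal M}_{t-s'}).
\]
A continuous martingale is constant wherever its bracket is constant. On intervals spent in $U$ we may therefore replace $\nabla h$ by $\one_U\nabla h$ in both integrals. For a vector field $F$ and $p\in\{2,4\}$, the Burkholder--Davis--Gundy and Jensen inequalities give
\[
\int\E_z\sup_{s\le t}\Big|\int_0^sF(W)\cdot dW\Big|^p dz\lesssim t^{p/2}\int|F|^p .
\]
The case $p=2$ proves \eqref{eq-LZ1}. For \eqref{eq-LZ2}, split $\one_U\nabla h$ according to whether $t|\nabla h|^2>1$. Apply Markov's inequality with $p=2$ to the large part and with $p=4$ to the small part.
\end{proof}

The first half of a planar bridge from $z$ to $z$ has density $p_{t/2}(W_{t/2},z)/p_t(z,z)\le2$ with respect to $\PP_z$, and so does its reversed second half. We apply Lemma~\ref{lem-LZ} to loops in this way.

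\section{Relating the loop mass to the Dirichlet energy in the plane}\label{sec-plane}

Let $B$ be a planar bridge from $0$ to $0$ of duration $1$. Put $\|B\|=\sup_\tau|B_\tau|$, $\bar B=\av B$ and $\beta=B-\bar B$. The vector $\bar B$ is centered Gaussian with covariance $\frac16 I$, and the law of $\beta$ is invariant under shifts of $\tau$. A loop of duration $r^2$ can be described by its root $z$ or by its center $x$:
\[
\ell=z+rB=x+r\beta,\qquad d\mu=\frac{dz\,dr}{2\pi r^3}\,d\PP=\frac{dx\,dr}{2\pi r^3}\,d\PP .
\]

Fix a disk $D$, and let $u\in H^1_{\rm loc}(\R^2)$ be constant outside $D$. In the applications $u=2\sigma-\log\delta$. Define
\[
y_\tau=u(\ell_\tau)+2\log r,\qquad f_\tau=e^{y_\tau},\qquad T=\av f,\qquad X_\tau=\one_{T>1}-\one_{f_\tau>1},
\]
and
\[
\mathcal E(u)=\int_{r\le1}\av X\,d\mu .
\]
The integral converges absolutely, because $X=0$ unless $\ell$ meets $D$, and $\av{|X|}\le2r^4\av{e^{2u(\ell)}}$. Let $\mathcal E^+(u)$ be the same integral over loops in the upper half-plane $\HH$.

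\begin{prop}\label{prop-plane}
Let $v_n\to v$ in $H^1(\R^2)$, with all $v_n$ vanishing outside $D$. Let $u_n=m_nv_n+b_n$ for constants $m_n$ and $b_n$.
\begin{enumerate}
\item[(i)] If $m_n=1$ and $b_n\to\infty$, then $\mathcal E(u_n)\to\frac1{48\pi}\int|\nabla v|^2$ and $\mathcal E^+(u_n)\to\frac1{48\pi}\int_\HH|\nabla v|^2$.
\item[(ii)] If $m_n\to\infty$ and $-b_n/m_n\to\lambda\in[-\infty,\infty]$, then $m_n^{-2}\mathcal E(u_n)\to\frac1{48\pi}\int_{v>\lambda}|\nabla v|^2$.
\end{enumerate}
\end{prop}

We prove the two cases together, setting $\lambda=-\infty$ in case (i) and writing $u$ for $u_n$. We may pass to subsequences freely. So assume that $v_n\to v$ and $\nabla v_n\to\nabla v$ almost everywhere, with $\sup_n|\nabla v_n|\in L^2$. Put
\[
r_z=e^{-u(z)/2},\qquad \eps_n(z)=m_nr_z .
\]
A loop rooted at $z$ has $f_0=1$ exactly when $r=r_z$. Almost everywhere,
\begin{equation}\label{eq-tri}
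\eps_n\to0\ \text{ on }\{v>\lambda\},\qquad\eps_n\to\infty\ \text{ on }\{v<\lambda\},\qquad\nabla v=0\ \text{ on }\{v=\lambda\}.
\end{equation}

\subsection{Discarding loops with large oscillation}

Call a loop \emph{wild} if $\tau\mapsto y_\tau$ takes both the value $0$ and a value of modulus at least $1$. Define
\[
\wt f=(f\vee e^{-1})\wedge e,\qquad\wt T=\av{\wt f},\qquad\wt X_\tau=\one_{\wt T>1}-\one_{f_\tau>1}.
\]
If $y$ never vanishes, then $X=\wt X=0$ by continuity. If $y$ vanishes somewhere and the loop is not wild, then $|y|<1$ throughout. Hence, on loops that are not wild, $\wt X=X$ and $\wt X\one_{|y|\ge1}=0$.

\begin{lem}\label{lem-wild}
The wild loops with $r\le1$ have mass $o(m_n^2)$.
\end{lem}

\begin{proof}
A wild loop has an open arc in $U_r=\{|u+2\log r|<1\}$ along which $u$ changes by $1$. The times $0$ and $\frac12$ cut this arc into at most three pieces, and $u$ changes by at least $\frac13$ along one of them. Apply \eqref{eq-LZ2} to the two halves of the loop and integrate over $r\le \bar r$. This gives
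\[
\mu(\text{wild},\,r\le\bar r)\lesssim\int_0^{\bar r}\frac{dr}r\int_{U_r}|\nabla u|^2\min(1,r^2|\nabla u|^2)\lesssim m_n^2\int_{r_z\le2\bar r}|\nabla v_n|^2\min(1,\eps_n^2|\nabla v_n|^2)\,dz .
\]
In case (i) take $\bar r=1$. In case (ii) take $\bar r=A/m_n$ with $A$ fixed, so that the domain is $\{\eps_n\le2A\}$. In both cases the last integral tends to $0$, by \eqref{eq-tri} and dominated convergence. In case (ii), the remaining wild loops meet $D$ and have $A/m_n<r\le1$, so their mass is $O(m_n^2/A^2)$. Now let $A\to\infty$.
\end{proof}

\subsection{Linearizing the conformal factor}

Start $W$ at $z$, and let $\zeta$ be the first time at which $|u(W)-u(z)|=1$. We measure the error of the linear approximation to $u$ by
\[
\Omega=\sup_{s\le\zeta\wedge2r_z^2}\big|u(W_s)-u(z)-\nabla u(z)\cdot(W_s-z)\big|,\qquad q(z)=\frac{(\E_z\Omega^2)^{1/2}}{r_z}.
\]

\begin{lem}\label{lem-q}
The functions $q/m_n$ are bounded in $L^2(\R^2)$ and tend to $0$ in measure on $D\cap\{v>\lambda\}$. In case (i), $\|q\|_2\to0$.
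\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^2)$ and write $u=h+m_n\varphi$. Then $q\le q^h+m_nq^\varphi$, where the superscript indicates the function being linearized; $\zeta$ and $r_z$ are still defined from $u$.

If $j\le u(z)<j+1$, then $r_z^2\asymp e^{-j}$, and $W$ stays in $U_j=\{j-1\le u\le j+2\}$ until time $\zeta$. Therefore
\[
q^h(z)^2\lesssim e^j\,\E_z\big[\osc(h,U_j,2e^{-j})^2\big]+|\nabla h(z)|^2 .
\]
Apply \eqref{eq-LZ1} and sum over $j\in\mathbb Z$. The sets $U_j$ have bounded overlap, so
\[
\|q^h\|_2\lesssim\|\nabla h\|_2=m_n\|\nabla(v_n-\varphi)\|_2 .
\]
Taking $\varphi=0$ gives the $L^2$ bound.

By Taylor's formula and the Cauchy--Schwarz inequality,
\[
q^\varphi(z)\lesssim_\varphi\min(1,r_z)\,\PP_z\big[W\text{ meets }\operatorname{supp}\varphi\text{ by time }2r_z^2\big]^{1/4}.
\]
This tends to $0$ almost everywhere on $\{v>\lambda\}$. In case (i) it also tends to $0$ in $L^2$, since $r_z=e^{-b_n/2}$ outside $D$. Choosing $\varphi$ close to $v$ in $H^1$ proves the remaining claims.
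\end{proof}

Consider a loop rooted at $z$ with $|y_0|<1$. Then $r=e^{y_0/2}r_z<2r_z$, and each half has duration less than $2r_z^2$. Define $\Omega'$ as the larger of the two analogues of $\Omega$ for the halves of the loop, both run from $z$. The comparison with Brownian motion gives
\begin{equation}\label{eq-tail}
\PP[\Omega'\ge s]\le4\,\PP_z[\Omega\ge s]\le4r_z^2q(z)^2/s^2 .
\end{equation}
The oscillation $\omega=\sup_\tau|u(\ell_\tau)-u(z)|$ satisfies
\begin{equation}\label{eq-omega}
\omega\wedge1\le\Omega'+2r_z|\nabla u(z)|\,\|B\| .
\end{equation}
If $\wt X_0\ne0$, then $y$ vanishes somewhere, so $\omega\ge|y_0|$. Hence
\begin{equation}\label{eq-X}
|\wt X_0|\le\one\{2\Omega'\ge|y_0|\}+\one\{4r_z|\nabla u(z)|\,\|B\|\ge|y_0|\}.
\end{equation}
H\"older's inequality with exponents $4$ and $4/3$ now gives
\begin{equation}\label{eq-dom}
\E\big[\|B\|\,|\wt X_0|\big]\lesssim\min\bigg\{1,\Big(\frac{r_z(q(z)+|\nabla u(z)|)}{|y_0|}\Big)^{3/2}\bigg\}.
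\end{equation}

\subsection{Dilating a loop about its center}

Consider the gap in Jensen's inequality for the concave function $s\mapsto s\wedge1$:
\[
J=\wt T\wedge1-\av{\wt f\wedge1}=\av{\wt X(1-\wt f)}\in[0,1].
\]
For almost every $(x,\beta)$, this is a locally absolutely continuous function of $r>0$. Indeed, $u$ is absolutely continuous on almost every line in each direction, and $\av{|\nabla u(x+r\beta)|}$ is locally integrable in $(x,r)$. By the chain rule,
\[
r\partial_rJ=-\av{\wt X\,r\partial_r\wt f},\qquad r\partial_r\wt f=\one_{|y|<1}\,f\,\big(2+r\beta\cdot\nabla u(\ell)\big).
\]
Subtracting $2J$ gives
\[
r^3\partial_r(J/r^2)=-2\av{\wt X}-\av{\wt X\one_{|y|<1}f\,r\beta\cdot\nabla u(\ell)}+2\av{\wt X\wt f\,\one_{|y|\ge1}} .
\]
The last term and $X-\wt X$ are bounded, and they vanish unless the loop is wild. Thus
\begin{equation}\label{eq-identity}
\av X=-\frac12\av{\wt X\one_{|y|<1}f\,r\beta\cdot\nabla u(\ell)}-\frac{r^3}2\,\partial_r\Big(\frac J{r^2}\Big)+O(\one_{\rm wild}).
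\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-plane} for $\mathcal E$]
Integrate \eqref{eq-identity} over loops with $r\le1$. The error contributes $o(m_n^2)$ by Lemma~\ref{lem-wild}.

The derivative term leaves the values of $\frac1{4\pi}\int\E[J/r^2]\,dx$ at $r=0$ and $r=1$. Note that $J=0$ unless $\ell$ meets $D$. Since $J\le\av{(\wt f-1)_+}\le r^4\av{e^{2u(\ell)}}$, the value at $r=0$ vanishes. Since $J\le\av{\one_{f<1}}$, the value at $r=1$ is $O(1)$, and it is $o(1)$ in case (i).

In the remaining term, use shift invariance to replace the average over $\tau$ by the value at $\tau=0$. Then change variables from $(x,r)$ to $(z,y_0)$. As $\beta_0=-\bar B$, we obtain
\begin{equation}\label{eq-Theta}
\mathcal E(u)=\int\nabla u\cdot\Theta\,dz+o(m_n^2),\qquad\Theta(z)=\frac1{8\pi r_z}\int_{-1}^1e^{y_0/2}\,\one_{r\le1}\,\E[\wt X_0\bar B]\,dy_0 .
\end{equation}
By \eqref{eq-dom}, these integrals converge absolutely and $|\Theta|\lesssim\min(q+|\nabla u|,\,1/r_z)$. So $\Theta/m_n$ is bounded in $L^2$, and it tends to $0$ almost everywhere on $\{v<\lambda\}$.

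Pass to a subsequence along which $q/m_n\to0$ almost everywhere on $D\cap\{v>\lambda\}$, and fix a typical point $z$ of this set. Substitute $y_0=\eps_n\xi$, and fix $\xi\ne0$. By \eqref{eq-tail}, $\Omega'/\eps_n\to0$ in probability, and by \eqref{eq-omega} the variables $\omega/\eps_n$ are tight. It follows that $\eps_n^{-1}\log\wt T\to\xi+\nabla v(z)\cdot\bar B$ in probability, and so
\[
\wt X_0\to\one\{\xi+\nabla v(z)\cdot\bar B>0\}-\one\{\xi>0\}\quad\text{in probability.}
\]
The integral of this limit over $\xi\in\R$ is $\nabla v(z)\cdot\bar B$. By \eqref{eq-dom}, the integrand in \eqref{eq-Theta} is dominated by a multiple of $\min(1,|\xi|^{-3/2})$. Therefore
\[
\frac{\Theta(z)}{m_n}\to\frac1{8\pi}\E\big[(\nabla v(z)\cdot\bar B)\bar B\big]=\frac{\nabla v(z)}{48\pi}.
\]
A bounded sequence in $L^2$ that converges almost everywhere converges weakly. Since $\nabla u/m_n\to\nabla v$ strongly, and $\nabla v$ vanishes almost everywhere outside $D\cap\{v\ne\lambda\}$, the result follows.
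\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-plane} for $\mathcal E^+$]
Let $-d$ be the minimum of the second coordinate of $\beta$. The loop lies in $\HH$ exactly when $r<x_2/d$, so we integrate \eqref{eq-identity} up to $r=1\wedge(x_2/d)$. The expectation defining $\Theta$ acquires the factor $\one_{\ell\subset\HH}$, which tends to $1$ for each $z\in\HH$. The only new term is the endpoint value at $r=x_2/d\le1$. It is a constant multiple of
\[
I=\E\int_\R\int_0^1 d\cdot J\big|_{x_2=rd}\ \frac{dr}{r^2}\,dx_1 ,
\]
and we must show that $I\to0$.

As before, $J$ is absolutely continuous in $x_2$, with $|\partial_{x_2}J|\le e\av{|\wt X|\one_{|y|<1}|\nabla u(\ell)|}$. Also
\[
rd\cdot J\big|_{x_2=rd}\le\int_{rd}^{2rd}\big(J+rd\,|\partial_{x_2}J|\big)\,dx_2,\qquad J\lesssim\one_{\rm wild}+\av{|y\wt X|\one_{|y|<1}} .
\]
We have $d\le2\|B\|$. If $rd<x_2<2rd$ and $|y_0|<1$, then the event $A_z=\{0<z_2\le10r_z\|B\|\}$ holds. Rerooting as in \eqref{eq-Theta} and using Lemma~\ref{lem-wild}, we get
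\[
I\lesssim o(1)+\int_\HH\frac{dz}{r_z^2}\int_{-1}^1\E\Big[\big(|y_0|+r_z|\nabla u(z)|\,\|B\|\big)\,|\wt X_0|\,\one_{A_z}\Big]dy_0 .
\]
Insert \eqref{eq-X}. For the first indicator, \eqref{eq-tail} and H\"older's inequality give
\[
\int_{-1}^1|y_0|\,\PP[2\Omega'\ge|y_0|]\,dy_0\lesssim\E_z\Omega^2=r_z^2q^2,\qquad\int_{-1}^1\E\big[\|B\|\one\{2\Omega'\ge|y_0|\}\big]dy_0\lesssim r_zq .
\]
For the second indicator, integrate in $y_0$ directly. The result is
\[
I\lesssim o(1)+\int_\HH\Big(q^2+q|\nabla u|+|\nabla u|^2\,\E\big[\|B\|^2\one_{A_z}\big]\Big)dz .
\]
This tends to $0$ by Lemma~\ref{lem-q} and dominated convergence.
\end{proof}

\section{Passing to closed surfaces}\label{sec-closed}

In this section and the next, $M$ is closed. We separate short and long loops by their $g_0$-duration $t$. Let
\[
F_\sigma(s)=\mu(t\le1,\ T_\sigma>s),\qquad G_\sigma(s)=\mu(t>1,\ T_\sigma\le s).
\]
For $\sigma\in H^1$, both are finite by \eqref{eq-F0} and Lemma~\ref{lem-long} below, and
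\begin{equation}\label{eq-split}
N_\sigma(\delta,C)=F_\sigma(\delta)-F_\sigma(C)+G_\sigma(C)-G_\sigma(\delta).
\end{equation}
Markov's inequality and \eqref{eq-diag} give, for all $s>0$,
\begin{equation}\label{eq-F0}
F_\sigma(s)\lesssim s^{-2}\int_Me^{4\sigma},\qquad F_0(s)=\frac{\Vol_0}{4\pi s}+\frac\chi6\log_+\frac1s+O(1).
\end{equation}

\begin{lem}\label{lem-short}
Let $\phi_n\to\phi$ in $H^1(M)$, let $\sigma_n=m_n\phi_n$, and let $s_n>0$. Put
\[
D_n=F_{\sigma_n}(s_n)-F_0(s_n)-\frac{\Vol_{\sigma_n}-\Vol_0}{4\pi s_n}.
\]
\begin{enumerate}
\item[(i)] If $m_n=1$ and $s_n\to0$, then $D_n\to S(\phi)$.
\item[(ii)] If $m_n\to\infty$ and $\frac{\log s_n}{2m_n}\to\lambda\in[-\infty,\infty]$, then $m_n^{-2}D_n\to\frac1{12\pi}\int_{\phi>\lambda}|\nabla\phi|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a finite smooth partition of unity subordinate to conformal charts. Multiplying $\sigma_n$ by its partial sums takes us from $0$ to $\sigma_n$ in finitely many steps. Consider one step, from $\sigma=\psi\sigma_n$ to $\sigma'=\psi'\sigma_n$, where $\psi'-\psi$ has compact support $K$ in a chart. In this chart write $g_0=e^{2\sigma_0}|dz|^2$. Choose a smooth function $\theta$, compactly supported in the chart and equal to $1$ on an open set $U\supset K$. Define functions on the plane by
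\[
u=2\theta(\sigma+\sigma_0)-\log s_n,\qquad u'=2\theta(\sigma'+\sigma_0)-\log s_n .
\]
We claim that
\begin{equation}\label{eq-local}
F_{\sigma'}(s_n)-F_\sigma(s_n)=\int_{r\le1}\big(\one_{T'>1}-\one_{T>1}\big)\,d\mu+o(m_n^2),
\end{equation}
where the integral is over planar loops, and $T,T'$ are built from $u,u'$ as in Section~\ref{sec-plane}.

Only loops meeting $K$ contribute to either side. By conformal invariance, the contributions agree for loops in $U$ whose Euclidean duration and $g_0$-duration are both at most $1$. The other contributing loops either cross from $K$ to $\partial U$ with duration at most $1$, or lie in $U$ and have duration bounded below. They form families of finite mass that do not depend on $n$, so they contribute $O(1)$. In case (i) they contribute $o(1)$, because on these families the sizes of the loops converge in measure to positive limits while $s_n\to0$. This proves \eqref{eq-local}.

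By the definition of $\mathcal E$, the integral in \eqref{eq-local} equals
\begin{equation}\label{eq-ref}
\mathcal E(u')-\mathcal E(u)+\int_{r\le1}\av{\one_{f'>1}-\one_{f>1}}\,d\mu .
\end{equation}
After rerooting, the last term is
\[
\frac1{4\pi}\int_K\big[(e^{u'}-1)_+-(e^u-1)_+\big]dz=\frac{\Vol_{\sigma'}-\Vol_\sigma}{4\pi s_n}-\frac1{4\pi}\int_K\big[e^{u'}\wedge1-e^u\wedge1\big]dz .
\]
The final integral is $O(1)$, and it is $o(1)$ in case (i).

Now apply Proposition~\ref{prop-plane}. In case (i),
\[
\mathcal E(u')-\mathcal E(u)\to\frac1{12\pi}\int_K\big(|\nabla(\psi'\phi+\sigma_0)|^2-|\nabla(\psi\phi+\sigma_0)|^2\big)dz=S(\psi'\phi)-S(\psi\phi).
\]
The equality follows by integrating by parts, since $\Delta\sigma_0=K_0e^{2\sigma_0}$ in the chart. In case (ii), the limit after division by $m_n^2$ is
\[
\frac1{12\pi}\int_{\psi'\phi>\lambda}|\nabla(\psi'\phi)|^2-\frac1{12\pi}\int_{\psi\phi>\lambda}|\nabla(\psi\phi)|^2 .
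\]
In both cases the sum over the steps telescopes.
\end{proof}

\begin{lem}\label{lem-long}
For $\sigma\in H^1(M)$ and $s>0$,
\[
G_\sigma(s)=\log_+s+O(A_\sigma),\qquad\text{where }A_\sigma=1+\|\sigma\|_2+\log_+\Vol_\sigma .
\]
If $\sigma_n\to\sigma$ in $H^1$, $\delta_n\to0$ and $C_n\to\infty$, then $G_{\sigma_n}(\delta_n)\to0$ and $G_{\sigma_n}(C_n)-G_0(C_n)\to-\log(\Vol_\sigma/\Vol_0)$.
\end{lem}

\begin{proof}
Let $Y=\log(T_\sigma/t)$. We have $Y\ge2\av{\sigma(\ell)}$ and $\E_te^Y\lesssim\Vol_\sigma$, so $\E_tY^2\lesssim A_\sigma^2$ uniformly in $t$. Substituting $t=se^y$ gives
\[
G_\sigma(s)-G_0(s)=\int_{-\log s}^\infty Z(se^y)\big(\PP_{se^y}[Y\le-y]-\one_{y\le0}\big)\,dy .
\]
The integrand is $O(\min(1,A_\sigma^2/y^2))$. Since $G_0(s)=\log_+s+O(1)$, this proves the first claim. Since $G_0(s)=0$ for $s\le1$, it also shows that $G_{\sigma_n}(\delta_n)\to0$.

As $t\to\infty$, the points of the loop at two distinct values of $\tau$ become independent and uniform. So for bounded $\rho$, the average $\av{\rho(\ell)}$ converges in probability to the mean of $\rho$ on $M$. By approximation in $L^1$, the variable $Y$ associated with $\sigma_n$ converges in probability to $\alpha=\log(\Vol_\sigma/\Vol_0)$ as $n,t\to\infty$. For $s=C_n$, dominated convergence therefore gives the limit $\int(\one_{y\le-\alpha}-\one_{y\le0})\,dy=-\alpha$.
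\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $\sigma_n\to\sigma$ in $H^1$, $\delta_n\to0$ and $C_n\to\infty$. By \eqref{eq-split}, \eqref{eq-F0} and the two lemmas,
\[
R_{\sigma_n}(\delta_n,C_n)-R_0(\delta_n,C_n)\to S(\sigma)-\log(\Vol_\sigma/\Vol_0).
\]
The smooth case gives $R_0(\delta_n,C_n)\to-\log\det'_\zeta\Delta_{g_0}$. Hence $R_{\sigma_n}(\delta_n,C_n)\to\mathcal P(\sigma)$. As $\mathcal P$ is continuous on $H^1$, this implies uniform convergence on compact sets.
\end{proof}

The same lemmas control the loop mass when the energy is large.

\begin{prop}\label{prop-large}
Let $\phi_n\to\phi$ in $H^1(M)$ and $m_n\to\infty$. Then $\log\Vol_{m_n\phi_n}=o(m_n^2)$. If $\sigma_n=m_n\phi_n+b_n$ with constants $b_n=o(m_n^2)$, then for any $\delta_n\le1\le C_n$,
\[
-o(m_n^2)\le R_{\sigma_n}(\delta_n,C_n)\le\frac{m_n^2}{12\pi}\int_M|\nabla\phi|^2+o(m_n^2).
\]
\end{prop}

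\begin{proof}
Jensen's inequality gives $\log\Vol_{m_n\phi_n}\ge-O(m_n)$. For smooth $\varphi$, the Moser--Trudinger inequality gives
\[
\log\Vol_{m_n\phi_n}\le2m_n\|\varphi\|_\infty+O\big(1+m_n^2\|\phi_n-\varphi\|_{H^1}^2\big).
\]
Taking $\varphi$ close to $\phi$ proves the first claim. It follows that $A_{\sigma_n}=o(m_n^2)$, so $G_{\sigma_n}(C_n)-G_{\sigma_n}(\delta_n)=\log C_n+o(m_n^2)$.

Along a subsequence, $(\log\delta_n-2b_n)/(2m_n)\to\lambda$ and $(\log C_n-2b_n)/(2m_n)\to\lambda'$ in $[-\infty,\infty]$, with $\lambda\le\lambda'$. We have $F_{\sigma_n}(s)=F_{m_n\phi_n}(se^{-2b_n})$ and $\log_+(e^{2b_n}/s)=\log_+(1/s)+O(|b_n|)$. So Lemma~\ref{lem-short}(ii), \eqref{eq-split} and \eqref{eq-F0} give
\[
m_n^{-2}R_{\sigma_n}(\delta_n,C_n)\to\frac1{12\pi}\int_{\lambda<\phi\le\lambda'}|\nabla\phi|^2 .
\]
Every subsequence has a further subsequence of this kind, which proves both bounds.
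\end{proof}

\section{Recovering finite energy from the loop mass}\label{sec-converse}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Write $\rho=e^{2\sigma}$, $T=T_\sigma$ and $F=F_\sigma$. Implicit constants may depend on $\sigma$. Assume that $\limsup R_\sigma<\infty$. Then, for all small $\delta$ and all large $C$,
\begin{equation}\label{eq-hyp}
N_\sigma(\delta,C)\le\frac{\Vol_\sigma}{4\pi\delta}+\frac\chi6\log\frac1\delta+\log C+O(1).
\end{equation}
We show in four steps that $\sigma\in H^1$.

\medskip\noindent\emph{Step 1: bounding $F$.}
Summing \eqref{eq-hyp} over dyadic ranges of $T$ shows that $\int T^2e^{-T}d\mu<\infty$. By Lemma~\ref{lem-spec}, $\tr(\mathcal H_1+1)^{-2}<\infty$, so $\mathcal H_1$ has discrete spectrum. Its kernel is trivial, so $\tr\mathcal H_1^{-2}<\infty$. Letting $\kappa\downarrow0$ in the lemma gives $\int T^2e^{-t}d\mu<\infty$. Hence $F(s)\lesssim s^{-2}$. Since $F(s)\le N_\sigma(s,C)+F(C)$, we conclude that for all $s>0$,
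\begin{equation}\label{eq-Fup}
F(s)\le\frac{\Vol_\sigma}{4\pi s}+\frac\chi6\log_+\frac1s+O(1).
\end{equation}

\medskip\noindent\emph{Step 2: $\rho\log_+\rho$ is integrable.}
By the two bounds of Step 1, as $\eta\to0$,
\[
\int_{t\le1}(T-\eta)_+\,d\mu=\int_\eta^\infty F(s)\,ds\le\frac{\Vol_\sigma}{4\pi}\log\frac1\eta+O(1).
\]
Let $w\ge1$ be smooth, and let $E=\{t\le1,\ t\av{w(\ell)}>\eta\}$. The left side is at least $\int_ET\,d\mu-\eta\mu(E)$. By Lemma~\ref{lem-short}(i) and \eqref{eq-F0}, $\eta\mu(E)\to\frac1{4\pi}\int w$. By rerooting,
\[
\int_ET\,d\mu=\int_M\rho(z)\int_0^1p_t(z,z)\,\PP_t^z\big[t\av{w(\ell)}>\eta\big]\,dt\,dz .
\]
The probability equals $1$ for $t>\eta$. It is $1-o(1)$ uniformly over $z$ and $2\eta/w(z)<t\le\eta$. By \eqref{eq-diag}, the integral is therefore at least $\frac1{4\pi}\int\rho\log(w/\eta)-O(1)-o(1)$, where the $O(1)$ does not depend on $w$. Letting $\eta\to0$ gives
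\[
\int\rho\log w\le\int w+O(1).
\]
By bounded approximation this holds for $w=(\rho\vee1)\wedge k$. Letting $k\to\infty$ gives $\int\rho\log_+\rho<\infty$.

\medskip\noindent\emph{Step 3: bounding a Jensen gap.}
Define
\[
\mathcal J(s)=\int_{t\le1}\big(T\wedge s-\av{t\rho(\ell)\wedge s}\big)\,d\mu=\int_s^\infty tZ(t)\,\E_t\big[\av{\rho(\ell)}\wedge v-\av{\rho(\ell)\wedge v}\big]\frac{dv}v ,
\]
where $t=s/v$ in the last integral. The factor $tZ(t)$ is bounded. The expectation is nonnegative and is $O(\min(v,\int(\rho-v)_+))$, which is integrable against $dv/v$ by Step 2. For fixed $v$ the expectation tends to $0$ with $t$, as one sees by approximating $\rho$ in $L^1$ by continuous functions. So $\mathcal J$ is finite and $\mathcal J(0+)=0$.

For $\eta<s$ we have $\mathcal J(s)-\mathcal J(\eta)=\int_\eta^s(F-F^*)$, where by \eqref{eq-diag}
\[
F^*(s)=\int_{t\le1}\av{\one_{t\rho(\ell)>s}}\,d\mu=\int_M\Big(\frac{(\rho/s-1)_+}{4\pi}+\frac{K_0}{12\pi}\log_+\frac\rho s\Big)+O(1).
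\]
Put
\[
n(a)=\int_Me^{-a\rho},\qquad L(s)=\int_1^{1\vee(1/s)}n(a)\frac{da}a .
\]
We have the pointwise bound
\[
\Big|\log_+\frac\rho s-\log_+\frac1s\Big|\le\log_+\rho+\int_1^{1\vee(1/s)}\one_{a\rho<1}\frac{da}a .
\]
Combining it with \eqref{eq-Fup} and the Gauss--Bonnet theorem gives $F(s)-F^*(s)\le O(1+L(s))$. Since $L(s')\le L(s)+\Vol_0\log_+(s/s')$, it follows that $\mathcal J(s)\lesssim s(1+L(s))$. Finally, $1-e^{-T/s}=s^{-2}\int_0^\infty(T\wedge s')e^{-s'/s}ds'$, and hence
\begin{equation}\label{eq-gap}
\int_{t\le1}\big(\av{e^{-t\rho(\ell)/s}}-e^{-T/s}\big)\,d\mu=\frac1{s^2}\int_0^\infty\mathcal J(s')e^{-s'/s}ds'\lesssim1+L(s).
\end{equation}

\medskip\noindent\emph{Step 4: from the gap to the energy.}
Let $\psi_a=e^{-a\rho/2}$ with $a=t/s$. By Jensen's inequality, the integrand on the left of \eqref{eq-gap} is at least $\av{\psi_a(\ell)^2}-\av{\psi_a(\ell)}^2$. For $\psi\in L^2(M)$, set
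\[
\mathcal Q_t(\psi)=\frac1{2t}\iint(\psi(z)-\psi(z'))^2p_t(z,z')\,dz\,dz'=\sum_j\frac{1-e^{-t\lambda_j}}t(\psi,e_j)^2,
\]
where $(\lambda_j,e_j)$ are the eigenpairs of $\Delta_{g_0}$. As $t\downarrow0$, $\mathcal Q_t(\psi)$ increases to $\|\nabla\psi\|_2^2$, which we read as $+\infty$ if $\psi\notin H^1$.

The Gaussian bounds provide $c\in(0,1)$ such that $p_{\tau t}\,p_{(1-\tau)t}\gtrsim t^{-1}p_{ct}$ for $\frac13\le\tau\le\frac23$ and $t\le1$. Therefore
\[
Z(t)\,\E_t\big[\av{\psi(\ell)^2}-\av{\psi(\ell)}^2\big]=\frac12\int_0^1\!\!\iint(\psi(z)-\psi(z'))^2p_{\tau t}\,p_{(1-\tau)t}\,dz\,dz'\,d\tau\gtrsim\mathcal Q_t(\psi).
\]
So \eqref{eq-gap} gives a constant $A$ such that, for all $s\le1$,
\begin{equation}\label{eq-Q}
\int_0^{1/s}\mathcal Q_{as}(\psi_a)\frac{da}a\le A(1+L(s)).
\end{equation}

We next show that $L$ is bounded. Only finitely many $\lambda_j$ are less than $2(A+2)$, and their eigenfunctions are bounded. So there are $t_0\in(0,1)$ and $A'$ such that
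\[
\mathcal Q_t(\psi)\ge(A+2)\|\psi\|_2^2-A'\|\psi\|_1^2\qquad\text{for }t\le t_0 .
\]
Here $\|\psi_a\|_2^2=n(a)$ and $\|\psi_a\|_1=n(a/2)$. Since $\rho>0$, we have $n(a)\to0$ as $a\to\infty$, and so $A'\int_1^{1/s}n(a/2)^2\,da/a\le L(s)+O(1)$. Restricting \eqref{eq-Q} to $1\le a\le t_0/s$ now gives $(A+1)L(s)\le AL(s)+O(1)$. Thus $L$ is bounded. In particular $\int\log_+(1/\rho)<\infty$, so $\sigma\in L^1$.

Letting $s\to0$ in \eqref{eq-Q} gives $\int_0^\infty\|\nabla\psi_a\|_2^2\,da/a<\infty$. Hence $\psi_a\in H^1$ for almost every $a$. The truncation $\sigma^k=(\sigma\vee-k)\wedge k$ is a Lipschitz function of $\psi_a$, so it lies in $H^1$. On $\{|\sigma|<k\}$ we have $|\nabla\psi_a|^2=(a\rho)^2e^{-a\rho}|\nabla\sigma^k|^2$. As $\int_0^\infty(a\rho)^2e^{-a\rho}\,da/a=1$,
\[
\sup_k\|\nabla\sigma^k\|_2^2\le\int_0^\infty\|\nabla\psi_a\|_2^2\,\frac{da}a<\infty .
\]
Together with $\sigma\in L^1$ and the Poincar\'e inequality, this shows that $\sigma\in H^1$.
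\end{proof}

\section{Allowing a boundary}\label{sec-bdy}

\begin{proof}[Proof of Theorem~\ref{thm-bdy}]
Loops with $t>1$ now have finite mass. Therefore
\[
\mu(T_\sigma>\delta)-\mu(T_0>\delta)=F_\sigma(\delta)-F_0(\delta)+o(1).
\]
We repeat the proof of Lemma~\ref{lem-short}(i) with $s_n=\delta$. Steps in interior charts are unchanged. At the boundary we use conformal charts onto half-disks in $\overline\HH$, extend $u$ and $u'$ by reflection, and replace $\mathcal E$ by $\mathcal E^+$. The differences $\mathcal E^+(u')-\mathcal E^+(u)$ again converge to the increments of $S$. The boundary term of $S$ arises in the integration by parts, because $\partial_n\sigma_0=k_0e^{\sigma_0}$.

It remains to compute the last term of \eqref{eq-ref} for loops in $\HH$. Write $u=2w-\log\delta$, so that $w$ has compact support in $\overline\HH$, and put $\xi=z_2e^{w}/\sqrt\delta$. The killed heat kernel on the diagonal is $(1-e^{-z_2^2/t})/(4\pi t)$. So the term in question is the increment, from $u$ to $u'$, of
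\[
\frac1{4\pi}\int_K\int_1^{1\vee e^u}\big(1-e^{-az_2^2}\big)\,da\,dz .
\]
Up to $o(1)$, this is also the increment of
\begin{equation}\label{eq-refplus}
\frac1{4\pi}\int_Ke^u\,dz-\frac1{4\pi}\int_\HH\frac{1-e^{-\xi^2}}{z_2^2}\,dz .
\end{equation}
The first integral produces the area term.

For the second, define $\Psi$ by $\Psi(0)=0$ and $\Psi'(\xi)=2\int_\xi^\infty e^{-s^2}ds$. Then $\Psi-\xi\Psi'=1-e^{-\xi^2}$, $\Psi'(0)=\sqrt\pi$ and $\Psi(\infty)=1$. On almost every vertical line,
\[
\partial_2\Big(\frac{\Psi(\xi)}{z_2}\Big)=-\frac{1-e^{-\xi^2}}{z_2^2}+\frac{\xi\Psi'(\xi)}{z_2}\,\partial_2w .
\]
Integrating gives
\begin{equation}\label{eq-length}
\int_\HH\frac{1-e^{-\xi^2}}{z_2^2}\,dz=\sqrt{\frac\pi\delta}\int e^{w(z_1,0)}dz_1+I_\delta(w),\qquad I_\delta(w)=\int_\HH\frac{\xi\Psi'(\xi)}{z_2}\,\partial_2w\,dz .
\end{equation}
In \eqref{eq-refplus} and \eqref{eq-length} we restrict $z_1$ to a fixed bounded interval covering the chart, which does not affect the increments. The first term of \eqref{eq-length} produces the length term. So far we have used only $\sigma\in H^1$.

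We now show that $I_\delta(w)\to-\Phi(w)$ when $\Delta w$ is integrable near $\partial\HH$. By the chain rule,
\[
I_\delta(w)=\int_\HH\nabla[\Psi(\xi)]\cdot\nabla w-\int_\HH\xi\Psi'(\xi)|\nabla w|^2 .
\]
The function $\xi\Psi'(\xi)$ is bounded and tends to $0$ almost everywhere as $\delta\to0$, so the second integral tends to $0$. Using a cutoff, write $w=w_1+w_2$, where $\Delta w_1\in L^1(\HH)$ and $w_2$ vanishes near $\partial\HH$. The contribution of $w_2$ to the first integral tends to $0$ for the same reason.

The function $\Psi(\xi)$ is bounded, lies in $H^1$ on bounded subsets of $\HH$, and has zero trace. Near the support of $w_1$ it is thus a limit, in $H^1$ and almost everywhere, of uniformly bounded test functions. Hence
\[
\int_\HH\nabla[\Psi(\xi)]\cdot\nabla w_1=\int_\HH\Psi(\xi)\,\Delta w_1\to\int_\HH\Delta w_1=-\Phi(w).
\]
The flux is linear and conformally invariant. Summing over the steps therefore gives
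\[
F_\sigma(\delta)-F_0(\delta)=\frac{\Vol_\sigma-\Vol_0}{4\pi\delta}-\frac{\Len_\sigma-\Len_0}{4\sqrt{\pi\delta}}+S(\sigma)+\frac{\Phi(\sigma)}{4\pi}+o(1).
\]
Adding the expansion for $\sigma=0$ proves the first assertion.

For the second assertion, take $M=(\R/\mathbb Z)\times[0,1]$. Let $\sigma$ depend only on the height $h$, with $\sigma(h)=h\sin\log\log(1/h)$ near $0$. Take $\sigma$ smooth for $h>0$ and zero for $h\ge\frac1{10}$. Its derivative satisfies $\dot\sigma(h)=\sin\log\log(1/h)+o(1)$ as $h\to0$, so $\sigma$ is Lipschitz. Cover its support by isometric half-disk charts. The calculation up to \eqref{eq-length} applies, and the increments of $I_\delta$ add up to
\[
\int_0^\infty e^{\sigma(a\sqrt\delta)}\,\Psi'\big(ae^{\sigma(a\sqrt\delta)}\big)\,\dot\sigma(a\sqrt\delta)\,da=\sin\log\log\delta^{-1/2}+o(1),
\]
by dominated convergence. So the expansion holds with $\Phi(\sigma)$ replaced by $-\sin\log\log\delta^{-1/2}$, which has no limit.
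\end{proof}

\section{Weighting regularized LQG surfaces by loop soups}\label{sec-weight}

\begin{proof}[Proof of Theorem~\ref{thm-weight}]
The function $m=\|\nabla\phi\|_2$ is a norm on $V$. By the Gauss--Bonnet theorem, \eqref{eq-norm} reads
\[
\Big(2-\frac\chi3\Big)b(\phi)=\kappa_0-\log\Vol_\phi+\frac1{6\pi}\int_MK_0\phi .
\]
Since $\chi\le2$, the function $b$ is well defined and continuous. The unit sphere of $V$ is compact, so Proposition~\ref{prop-large} gives $b(\phi)=o(m^2)$ as $m\to\infty$.

Up to a factor that does not depend on $\phi$, the weight $\mathcal Z_{\delta,C}$ equals $\exp(\frac{\cc'}2R_{\sigma_\phi}(\delta,C))$. By \eqref{eq-norm}, $\mathcal P(\sigma_\phi)=m^2/(12\pi)+a_0$, where $a_0$ depends only on $g_0$ and $\kappa_0$. So Theorem~\ref{thm-main}(a) gives
\begin{equation}\label{eq-dens}
\exp\Big(\frac{\cc'}2R_{\sigma_\phi}(\delta,C)-\frac{25-\cc}{24\pi}m^2\Big)\to e^{\cc'a_0/2}\exp\Big(-\frac{25-\cc-\cc'}{24\pi}m^2\Big),
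\end{equation}
uniformly on bounded subsets of $V$.

Let $\eps>0$. By Proposition~\ref{prop-large} and compactness of the unit sphere, there is $m_0$ such that
\[
-\eps m^2\le R_{\sigma_\phi}(\delta,C)\le\Big(\frac1{12\pi}+\eps\Big)m^2\qquad\text{whenever }m\ge m_0\text{ and }\delta\le1\le C .
\]
For $m\ge m_0$, the left side of \eqref{eq-dens} is then at most
\[
\exp\Big(-\Big(\frac{25-\cc-\max(\cc',0)}{24\pi}-\frac{|\cc'|\eps}2\Big)m^2\Big).
\]
If $\cc<25$ and $\cc+\cc'<25$, this is integrable for small $\eps$. Hence \eqref{eq-dens} holds in $L^1(V)$. Restricting to $\Lambda$ and normalizing proves (a).

If $\cc+\cc'\ge25$, the right side of \eqref{eq-dens} is not integrable. By Fatou's lemma, the integral of the left side over $V$ tends to infinity. Its integral over a bounded set stays bounded, which proves (b).
\end{proof}

\begin{remark}\label{rem-models}
The square subdivision model of \cite[Section 6]{APPS}, conditioned to have $n$ squares, is a finite mixture over dyadic partitions. Each partition contributes the law $\nu_\cc$ on an $n$-dimensional space $V$, restricted to an event $\Lambda$ that does not depend on $\cc$, with $\kappa_0=\frac13\log n$. The constant $a_0$ in \eqref{eq-dens} is the same for all partitions. So the loop-weighted law of that model converges in total variation to its law at central charge $\cc+\cc'$, as asked in \cite[Section 7]{APPS}. The conformal factors of this particular model are Lipschitz, and the corresponding vague convergence is due to \cite{PPS}.

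One may also replace \eqref{eq-norm} by the condition $\Vol_{\sigma_\phi}=1$. The area adjustment is then a constant, so the weight is simply $\exp(\frac{\cc'}2N_{\sigma_\phi}(\delta,C))$. In this case $S(\sigma_\phi)=m^2/(12\pi)+o(m^2)$, and the same proof gives Theorem~\ref{thm-weight} for the laws with density proportional to $\exp(-\frac{25-\cc}2S(\sigma_\phi))$.
\end{remark}

\section{Open questions}\label{sec-open}

Theorem~\ref{thm-main} settles when the renormalized loop mass has a finite limit. For $\sigma\notin H^1$, however, we prove only that its upper limit is infinite.

\begin{ques}
If $\sigma\notin H^1$, does $R_\sigma(\delta,C)$ tend to $+\infty$? Does every closed surface satisfy $\tr e^{-t\Delta}\ge\frac{\Vol}{4\pi t}+\frac\chi6$ for all $t>0$? This inequality would make $R_\sigma$ monotone in $\delta$.
\end{ques}

In Theorem~\ref{thm-weight}, the space $V$ and the conformal class are fixed while the loop cutoffs are removed. We do not treat the unregularized LQG surface, whose heat trace is studied in \cite{BK}.

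\begin{ques}
How fast may the dimension of $V$ grow with $1/\delta$ while the weighting still shifts the central charge by $\cc'$?
\end{ques}

\end{document}
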